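\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\ind[1]{\mathbf 1[#1]}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}

\begin{document}
\title{Limits of intersections of interval orders and semiorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson found unique representations for limits of interval orders and of
semiorders. We find one for limits of intersections of an interval order and
a semiorder, a class that also contains all two-dimensional posets. The limit
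is given by an explicit kernel built from the distribution of iterated
degrees, and the correspondence is a homeomorphism. The first $r$ iterations
determine the limit to within $O(1/r)$ in edit distance, and this rate is
optimal. The result fails for every larger class of intersections of interval
orders and semiorders.
\end{abstract}
\maketitle

\section{Introduction and main results}

Poset limits were introduced by Brightwell and Georgiou \cite{BG} and Janson
\cite{J1}, following the graph limits of Lov\'asz and Szegedy \cite{LS}.
Every poset limit has a kernel on $[0,1]$ with its usual order, by Hladk\'y,
M\'ath\'e, Patel and Pikhurko \cite{HMPP}, but the kernel is far from unique.
Janson \cite{J2} obtained unique representations for two classes. Semiorder
limits correspond homeomorphically to their distributions of the number of
predecessors. Interval order limits correspond bijectively, but not
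homeomorphically, to certain distributions of random intervals.

Let $\cC_{a,b}$ be the class of finite posets whose order is an intersection
of $a$ interval orders and $b$ semiorders. Thus \cite{J2} treats $\cC_{1,0}$
and $\cC_{0,1}$. We determine for which $(a,b)$ the limits can be recovered
from the numbers of predecessors and successors, when these are iterated as
in colour refinement.

In Section~\ref{Smain} we give a unique, homeomorphic representation of the
limits of $\cC_{1,1}$. This class contains both of Janson's classes and all
posets of dimension two. It follows that a sequence in $\cC_{1,1}$ converges
as soon as the densities of oriented trees converge. The result is also
quantitative: trees of height at most $r$ determine the limit to within
$O(1/r)$ in edit distance, and this order is best possible
(Theorem~\ref{Tmain}).

For interval orders, height one suffices, and the representation is
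bi-Lipschitz with optimal constants $1/2$ and $3/2$ (Theorem~\ref{Tint}).
If instead $a\ge2$ or $a+b\ge3$, then no family of digraphs of bounded
treewidth determines the limits (Theorem~\ref{Tneg}). Section~\ref{Sgraph}
applies the method to interval graphs.

Iterated degrees for graphons, and their relation to tree densities, are due
to Greb\'ik and Rocha \cite{GR}; the finite case is in \cite{Dv,DGR}.
Section~\ref{Sdeg} is a directed version of that material. In general these
data determine only a quotient of the kernel, and our task is to recover the
kernel from the quotient. For finite interval graphs and permutation graphs,
identification by higher-dimensional refinement is known \cite{EPT,GGP}.
Permutons \cite{HKMRS} uniquely represent limits of pairs of linear orders,
but many permutons may give the same poset limit.

\section{Preliminaries}

A poset is regarded as a digraph with an edge $x\to y$ whenever $x<y$. It is
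an \emph{interval order} if its points can be assigned real intervals so that
$x<y$ exactly when the interval of $x$ lies to the left of that of $y$.
Equivalently, the sets of successors are nested. It is a \emph{semiorder} if
the intervals can be given equal lengths; see \cite{F}.

For a finite loopless digraph $F$, let $\hom(F,P)$ count the homomorphisms
$F\to P$, and put $t(F,P):=\hom(F,P)/|P|^{|F|}$. Posets $P_n$ with
$|P_n|\to\infty$ \emph{converge} if every $t(F,P_n)$ does, and the limiting
values $t(F,\Pi)$ specify the \emph{poset limit} $\Pi$. (Taking transitive
closures shows that it is enough to use posets $F$.) The limits of sequences
in $\cC_{a,b}$ form a compact metrizable space $\cC_{a,b}^\infty$. Each
$P\in\cC_{a,b}$ gives a limit $\Pi_P\in\cC^\infty_{a,b}$ with the same
densities, obtained by replacing its points by large antichains of equal size.

By a \emph{kernel} we mean a measurable function $W:\cS^2\to[0,1]$ on a
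standard Borel probability space $(\cS,\mu)$. It \emph{represents} $\Pi$ if
\[
t(F,W):=\int\prod_{i\to j\text{ in }F}W(x_i,x_j)\prod_i\dd\mu(x_i)=t(F,\Pi)
\quad\text{for all }F.
\]
The \emph{edit distance} $\delta_1(W,W')$ is the infimum of $\|W-W'\|_1$ over
all couplings of the two spaces. It is a pseudometric, and two poset kernels
have distance $0$ exactly when they represent the same limit \cite{J1,BCL}.
Hence $\delta_1$ is a metric on poset limits.

Lebesgue measure on $[0,1]$ is denoted by $\lambda$. Replacing $\cS$ by
$\cS\times[0,1]$, we may always assume that there is an extra independent
uniform coordinate $\theta$. The \emph{rank} of a measurable real function
$f$ on the original space is then
\[
u(x):=\mu\{f<f(x)\}+\theta(x)\,\mu\{f=f(x)\}.
\]
It is uniform on $[0,1]$, and $f(x)<f(x')$ implies $u(x)\le u(x')$.

\section{Iterated numbers of predecessors and successors}\label{Sdeg}

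For $1\le r\le\infty$, let $\cT_r$ be the set of finite rooted trees of
height at most $r$ with arbitrarily oriented edges. Given a kernel $W$, let
$f_T(x)$ be the integral defining $t(T,W)$ with the root held fixed at $x$.
Put
\[
\chi_r(x):=(f_T(x))_{T\in\cT_r}\in\Xi_r:=[0,1]^{\cT_r},
\]
and let $\nu_r=\nu_r(W)$ be the distribution of $\chi_r$. Thus $\chi_1(x)$
carries the same information as the pair
\[
W_-(x):=\int W(y,x)\dd\mu(y),\qquad W_+(x):=\int W(x,y)\dd\mu(y).
\]

Let $\mu^r_\xi$ be $\mu$ conditioned on $\chi_r=\xi$. An \emph{$(i,j)$-cell}
is a pair $(\alpha,\beta)=(\mu^i_\xi,\mu^j_\eta)$. Means over cells, and
``a.e.\ cell'', refer to $\nu_i\times\nu_j$. We view $W$ as a matrix with
\emph{rows} in $(\cS,\alpha)$ and \emph{columns} in $(\cS,\beta)$. The
\emph{degree} of a row is $\deg x:=\int W(x,y)\dd\beta(y)$, and the cell is
\emph{row-regular} if this is $\alpha$-a.e.\ constant. The same terms are used
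for columns.

If $i'\ge i$ and $j'\ge j$, then a.e.\ $(i,j)$-cell is a mixture of
$(i',j')$-cells, its \emph{subcells}. In particular, a null set in a cell is
null in a.e.\ subcell. The density of an $(r,r)$-cell is
\[
K_r(\xi,\eta):=\iint W\dd\mu^r_\xi\dd\mu^r_\eta .
\]
We use the convention $\infty+1=\infty$.

\begin{lemma}\label{Ldeg}
\leavevmode
\begin{enumerate}
\item The distribution $\nu_r$ and the numbers $t(T,W)$, $T\in\cT_r$,
determine each other. Weak convergence of the former is equivalent to
convergence of the latter.
\item $K_r$ is determined a.e.\ by $\nu_{r+1}$.
\item A.e.\ $(i,j)$-cell is row-regular if $i\ge j+1$, and column-regular if
$j\ge i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_Tf_{T'}=f_{T\vee T'}$, where $T\vee T'$ is formed by identifying
the roots. The mixed moments of $\nu_r$ are therefore exactly the numbers in
(i), which proves (i). It also follows that the coordinates
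$\xi\mapsto\xi_T$ span a dense subspace of $L^2(\nu_r)$.

Let $T\to T'$ be formed by adding an edge from the root of $T$ to the root of
$T'$, keeping the first root. For $T,T'\in\cT_r$ it lies in $\cT_{r+1}$, and
\begin{equation}\label{K}
\iint \xi_T\,K_r(\xi,\eta)\,\eta_{T'}\dd\nu_r(\xi)\dd\nu_r(\eta)
=t(T\to T',W).
\end{equation}
This gives (ii).

For (iii), let $D_x(\eta):=\int W(x,y)\dd\mu^j_\eta(y)$. Its inner product
with $\eta_T$ in $L^2(\nu_j)$ is $f_{\bullet\to T}(x)$, where $\bullet$ is
the one-point tree. Thus $D_x$, as an element of $L^2(\nu_j)$, is a function
of $\chi_{j+1}(x)$. The claim for rows follows by Fubini's theorem, and
columns are symmetric.
\end{proof}

In particular, $\nu_r(\Pi)$ is well defined and continuous in $\Pi$.

We now build kernels from these data. For $0<\kappa\le1$ define the block
diagonal kernel
$B_\kappa(u,v):=\ind{\lceil u/\kappa\rceil=\lceil v/\kappa\rceil}$ on
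$[0,1]$, and let $B_0:=0$. Note that $\iint B_\kappa\le\kappa$. On
$(\Xi_r\times[0,1],\nu_r\times\lambda)$, put
\begin{equation}\label{Wr}
W^{[r]}\bigl((\xi,u),(\eta,v)\bigr):=B_{K_r(\xi,\eta)}(u,v).
\end{equation}
This kernel depends only on $\nu_{r+1}$. For $r=\infty$ we denote it by
$W_\nu$, where $\nu=\nu_\infty$.

\section{An interval order and a semiorder}\label{Smain}

\begin{theorem}\label{Tmain}
\leavevmode
\begin{enumerate}
\item Let $\Pi\in\cC^\infty_{1,1}$ and $\nu=\nu_\infty(\Pi)$. Then
$K_\infty\in\{0,1,\frac12,\frac13,\dots\}$ a.e., and $W_\nu$ represents
$\Pi$. The map $\Pi\mapsto\nu_\infty(\Pi)$ is a homeomorphism of
$\cC^\infty_{1,1}$ onto its image.
\item If $\Pi,\Pi'\in\cC^\infty_{1,1}$ and $\nu_r(\Pi)=\nu_r(\Pi')$, then
$\delta_1(\Pi,\Pi')\le 3300/r$.
\item For every finite $r$ there are limits $\Pi,\Pi'$ of two-dimensional
posets with $\nu_r(\Pi)=\nu_r(\Pi')$ and $\delta_1(\Pi,\Pi')\ge1/(256r)$.
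\end{enumerate}
\end{theorem}

The proof uses only two properties of the class. Call a $\{0,1\}$-valued
kernel $W$ \emph{aligned} if there is a measurable $p:\cS\to\mathbb R$ such
that the following hold.
\begin{itemize}
\item[(A1)] If $W(x,y)=W(x',y')=1$ and $W(x,y')=W(x',y)=0$, then
$(p(x)-p(x'))(p(y)-p(y'))>0$.
\item[(A2)] If $p(y_1)\le p(y_2)\le p(y_3)$, and some $x$ has
$W(x,y_1)=W(x,y_3)=1$ and $W(x,y_2)=0$, then $W(\cdot,y_2)\le W(\cdot,y_1)$
or $W(\cdot,y_2)\le W(\cdot,y_3)$.
\end{itemize}

\begin{lemma}\label{Laligned}
Every $\Pi\in\cC^\infty_{1,1}$ is represented by an aligned kernel.
\end{lemma}

\begin{proof}
We begin as in \cite[proofs of Theorems 4.1 and 5.7]{J2}. Let $P_n\to\Pi$
with $P_n\in\cC_{1,1}$. Represent the semiorder of $P_n$ by intervals
$[L_1,R_1]$ and its interval order by intervals $[L_2,R_2]$, all in $[0,1]$.
In each family the left endpoints may be taken to be the numbers $i/|P_n|$ in
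some order, and $R_1$ may be taken weakly increasing in $L_1$.

Along a subsequence, the empirical distributions of $(L_1,R_1,L_2,R_2)$
converge to a measure $\mu$. Since $L_1$ and $L_2$ are uniform under $\mu$,
the kernel
\[
W(x,y):=\ind{R_1(x)<L_1(y)}\;\ind{R_2(x)<L_2(y)}
\]
is $\mu\times\mu$-a.e.\ continuous, so it represents $\Pi$. Let $\cS$ be the
support of $\mu$. Its points are limits of points of $P_n$, so no two of them
satisfy both $L_1(x)<L_1(x')$ and $R_1(x)>R_1(x')$. Hence $L_1$ and $R_1$ are
weakly increasing functions of $p:=L_1+R_1$ on $\cS$.

In (A1), the second factor of $W$ cannot vanish at both $(x,y')$ and
$(x',y)$, since then $R_2(x)<L_2(y)\le R_2(x')<L_2(y')\le R_2(x)$. By
symmetry we may assume that the first factor vanishes at $(x',y)$. Then
$R_1(x)<L_1(y)\le R_1(x')<L_1(y')$, so $p(x)<p(x')$ and $p(y)<p(y')$.

In (A2) we have $R_1(x)<L_1(y_1)\le L_1(y_2)\le L_1(y_3)$. Therefore
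$L_2(y_2)\le R_2(x)<L_2(y_3)$, and $W(\cdot,y_2)\le W(\cdot,y_3)$.
\end{proof}

In the next three lemmas, $W$ is any aligned kernel. Let $u_j(x)$ be the rank
of $p$ at $x$ with respect to $\mu^j_{\chi_j(x)}$. Then $(\chi_j,u_j)$ has
distribution $\nu_j\times\lambda$. Pairs with $W=1$ are called \emph{edges},
and we speak of neighbours accordingly. Within a cell, relations between sets
are understood up to null sets.

\begin{lemma}\label{Lconvex}
In a.e.\ $(i,j)$-cell there is a measurable $l$ with $0\le l(x)\le1-\deg x$
such that
\begin{equation}\label{convex}
W(x,y)=\ind{l(x)<u_j(y)<l(x)+\deg x}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1,y_2,y_3$ have $\chi_j=\eta$ and $u_j(y_1)<u_j(y_2)<u_j(y_3)$. They
have the same value of $W_-$, so an inequality in the conclusion of (A2) is
an equality $\mu$-a.e. Hence the set of $x$ adjacent to $y_1$ and $y_3$ but
not to $y_2$ is $\mu$-null.

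By Fubini's theorem, for $\mu$-a.e.\ $x$ such triples form a
$(\mu^j_\eta)^3$-null set. So $x$ is adjacent to $\mu^j_\eta$-a.e.\ $y$ whose
rank lies between the essential infimum and supremum of $u_j$ on the
neighbourhood of $x$. Since $u_j$ is uniform, these differ by $\deg x$. Now
condition on $\chi_i(x)$.
\end{proof}

The edges of a cell form a bipartite graphon, which decomposes into connected
\emph{components} and isolated points \cite{J3}. The components are at most
countably many rectangles $X\times Y$ of positive measure, with pairwise
disjoint sides, and together they contain the edges. A pair $(x,y)$ lies in a
component exactly when the walks of some odd length from $x$ to $y$ have
positive density. This also shows that the quantities below are measurable
functions of the cell.

A component is \emph{complete} if $W=1$ a.e.\ on it. For a given cell, let
$\Phi$ be the total measure of the incomplete components, and let $\eps$ be
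the measure of the edges in them. Each incomplete component of a.e.\ subcell
lies in an incomplete component of the cell. Hence the means of $\Phi$ and
$\eps$ can only decrease on passing to subcells. Let $\eps_j$ be the mean of
$\eps$ over the $(j,j)$-cells.

The next lemma is the source of the rate $1/r$. It shows that a few rounds of
refinement detach a whole neighbourhood from the end of each incomplete
component.

\begin{lemma}\label{Lpeel}
\leavevmode
\begin{enumerate}
\item $\sum_{2\le j<\infty}\eps_j\le4$.
\item In a cell satisfying \eqref{convex}, a component is complete if its
rows have a common degree and its columns have a common degree.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use that nested sets of equal measure coincide up to null sets.

Let $\cZ_0=(\alpha,\beta)$ be a $(j,j-1)$-cell. We may assume that it
satisfies \eqref{convex} and is row-regular, with degree $d$, say. Write
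$v:=u_{j-1}$. For a component $X\times Y$, let $s$ be the essential infimum
of $l$ on $X$, and put
\[
Y_0:=\{s<v<s+d\}.
\]
This set is a limit of neighbourhoods of rows in $X$, so $Y_0\subseteq Y$ and
$\beta(Y_0)=d$. Thus $X\times Y_0$ has the same measure as the set of edges
in $X\times Y$.

Choose successive random subcells $\cZ_1,\cZ_2,\cZ_3$ at levels $(j,j+1)$,
$(j+2,j+1)$ and $(j+2,j+3)$. They are a.s.\ column-regular, row-regular and
column-regular, respectively. We claim that a.s.\ $Y_0$ meets no incomplete
component of $\cZ_3$. We may assume that $Y_0$ has positive measure in all
three subcells. The functions $l$ and $v$ remain those of $\cZ_0$.

A column $y\in Y_0$ has neighbourhood $\{x\in X:l(x)<v(y)\}$. These sets are
nested, so in $\cZ_1$ they all coincide with one of them, say $X_1$.

In $\cZ_1$, a row $x\in X_1$ is thus adjacent to all of $Y_0$. Since
$s\le l(x)<s+d$, its neighbourhood is $\{s<v<l(x)+d\}$. These sets too are
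nested, so in $\cZ_2$ they all coincide with a set $Y_2\supseteq Y_0$.

In $\cZ_3$, the columns in $Y_0$ have neighbourhood $X_1$. The columns in
$Y_2$ are adjacent to all of $X_1$ and have the same degree, so they have no
other neighbours. Hence either $\cZ_3$ has no edges, or $X_1\times Y_2$ is a
complete component of it. This proves the claim.

Let $\Phi_j$ be the mean of $\Phi$ over the $(j,j-1)$-cells. By the claim,
the incomplete components of a.e.\ $(j+4,j+3)$-subcell avoid all the
rectangles $X\times Y_0$. Summing over the incomplete components of $\cZ_0$
and taking means gives $\Phi_{j+4}\le\Phi_j-\eps_j$. As $0\le\Phi_j\le1$,
(i) follows.

For (ii), repeat the argument with $\cZ_0,\dots,\cZ_3$ all equal to the given
cell. Regularity was needed only for rows in $X$ and columns in $Y$. We
obtain a complete component contained in $X\times Y$, and thus equal to it.
\end{proof}

\begin{lemma}\label{Lblock}
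Let $1\le j\le\infty$. For a $(j,j)$-cell $(\alpha,\beta)$, let $\gamma$ be
the $\alpha\times\beta$-measure of the set of pairs with
$K_{j+4}(\chi_{j+4}(x),\chi_{j+4}(y))=0$. In a.e.\ cell of density
$\kappa>0$,
\[
\iint\bigl|W(x,y)-B_\kappa(u_j(x),u_j(y))\bigr|\dd\alpha(x)\dd\beta(y)
\le200(\eps+\gamma).
\]
\end{lemma}

\begin{proof}
The integral is at most $2\kappa$, so we may assume
$\eps+\gamma\le\kappa/100$. We shall show that most of the cell consists of
complete components of one size, and then locate them. Rows and columns are
both called vertices.

A complete component $X\times Y$ has \emph{type}
$\tau=(d,e):=(\beta(Y),\alpha(X))$. Let $\rho_\tau$, $\sigma_\tau$ and
$w_\tau$ be the total measures of the rows, columns and edges in complete
components of type $\tau$. Then $w_\tau=\rho_\tau d=\sigma_\tau e$ and
$\sum_\tau w_\tau=\kappa-\eps$.

For each type that occurs, let $N_0$ consist of the rows of degree $\ne d$
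and the columns of degree $\ne e$. Obtain $N_{t+1}$ from $N_t$ by adding every
vertex with a positive measure of neighbours in $N_t$. By
Lemma~\ref{Ldeg}(iii) and induction, membership in $N_t$ is a function of
$\chi_{j+t+1}$. Let $h'_\tau$ and $h''_\tau$ be the measures of the rows and
of the columns in $N_2$, and put $h_\tau:=h_\tau'+h_\tau''$.

There are no edges between $N_2$ and the complement of $N_3$, and both sets
are determined by $\chi_{j+4}$. So all pairs between them are counted in
$\gamma$. The complete components of type $\tau$ avoid $N_3$, and components
of different types have disjoint sides. Consequently
\begin{equation}\label{types}
\sum_\tau w_\tau h_\tau\le
\sum_\tau(\rho_\tau h''_\tau+\sigma_\tau h'_\tau)\le2\gamma .
\end{equation}

It follows that some type $\tau=(d,e)$ has $h:=h_\tau<1/40$; we fix it. Any
other type $\tau'$ differs from it in $d$ or in $e$, so $h_{\tau'}\ge39/40$.
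By \eqref{types}, $\sum_{\tau'\ne\tau}w_{\tau'}\le3\gamma$, and thus
$w_\tau\ge0.97\kappa$. Also $\kappa\ge\frac{39}{40}\max(d,e)$, so
$\rho_\tau=w_\tau/d$ and $\sigma_\tau=w_\tau/e$ both exceed $1/2$. Using
\eqref{types} once more,
\begin{equation}\label{h}
h\le4\gamma\le\kappa/25<w_\tau\le\min(d,e).
\end{equation}

A.e.\ vertex in $N_1\setminus N_0$ has a neighbourhood of measure $d$ or $e$
contained in $N_2$. By \eqref{h}, $N_1\setminus N_0$ is therefore null, so
there are no edges between $N_0$ and its complement. By
Lemma~\ref{Lpeel}(ii), that complement consists of complete components
$X_k\times Y_k$, $1\le k\le m$, of type $\tau$. Here $me=1-h'_\tau$ and
$md=1-h''_\tau$, and the remaining edges have measure at most
$h^2\le h\kappa/25$. Hence $(1-h)/m\le\kappa\le1/m+h\kappa/25$, which gives
\begin{equation}\label{mk}
|m\kappa-1|\le h.
\end{equation}

By \eqref{convex}, each $Y_k$ is an interval in the rank $u_j$; number them
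from left to right. By (A1), the sets $X_k$ come in the same order. So
$(k-1)e\le u_j\le1-(m-k)e$ a.e.\ on $X_k$, and by \eqref{mk},
\[
(k-1)\kappa-2h\le u_j\le k\kappa+2h\quad\text{a.e.\ on }X_k.
\]
Thus $\lceil u_j/\kappa\rceil=k$ on $X_k$ outside a set of measure at most
$4h$, and likewise on $Y_k$. The edges at which $B_\kappa$ vanishes therefore
have measure at most $4h(md+me)+h^2\le9h$. Since
$\iint B_\kappa\le\kappa=\iint W$, the integral in the lemma is at most
$18h\le72\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Represent $\Pi$ and $\Pi'$ by aligned kernels $W$ and $W'$.

(i). In a.e.\ $(\infty,\infty)$-cell of density $\kappa>0$ we have $\gamma=0$
by definition, and $\eps=0$ by Lemmas \ref{Ldeg}(iii) and \ref{Lpeel}(ii).
Then \eqref{h} and \eqref{mk} give $\kappa=1/m$. By Lemma~\ref{Lblock}, $W$
is a.e.\ the pullback of $W_\nu$ under the measure preserving map
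$(\chi_\infty,u_\infty)$, so $W_\nu$ represents $\Pi$. In particular
$\nu_\infty$ is injective on the compact space $\cC_{1,1}^\infty$. Being
continuous, it is a homeomorphism onto its image.

(ii). Let $z_j:=(\nu_j\times\nu_j)\{K_j=0\}$. The mean of
$\gamma\ind{\kappa>0}$ over the $(j,j)$-cells is $z_{j+4}-z_j$. Hence Lemmas
\ref{Lblock} and \ref{Lpeel}(i) give
\begin{equation}\label{sum}
\sum_{2\le j<\infty}\delta_1(W,W^{[j]})
\le200\sum_{2\le j<\infty}(\eps_j+z_{j+4}-z_j)\le1600,
\end{equation}
and the same holds for $W'$. If $\nu_r(W)=\nu_r(W')$, then
$W^{[j]}=(W')^{[j]}$ for $j\le r-1$. The triangle inequality yields
$(r-2)\,\delta_1(W,W')\le3200$. Since $\delta_1\le1$, (ii) follows.

(iii). For even $n$, let $Z_n$ be the fence $x_1<x_2>x_3<\dots<x_n$. Let $D$
consist of two minimal points, both below two maximal points. Take
$P:=Z_{8r}$, and let $P'$ be the disjoint union of $Z_{4r}$ and $r$ copies of
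$D$. Both posets have dimension two and $8r$ points.

The $2r$ points at distance less than $r$ from an end of the fence have the
same values of $\chi_r$ in $P$ as in $P'$. Half of the other points are
minimal and half are maximal. At such a point, a tree $T\in\cT_r$ has
$2^{|T|-1}$ or $0$ rooted homomorphisms, depending only on $T$ and on whether
the point is minimal. Hence $\nu_r(\Pi_P)=\nu_r(\Pi_{P'})$.

On the other hand, $\hom(D,Z_n)=3n-5$ and $\hom(D,D)=16$, so
$t(D,P')-t(D,P)=4r/(8r)^4$. The kernels $W,W'$ of these posets have
$W_\pm,W'_\pm\le2/(8r)$. Replacing $W$ by $W'$ on one edge of $D$ at a time
gives, for every coupling,
\[
|t(D,W)-t(D,W')|\le4\Bigl(\frac2{8r}\Bigr)^2\|W-W'\|_1 .
\]
Thus $\delta_1(\Pi_P,\Pi_{P'})\ge1/(256r)$.
\end{proof}

We obtain a counterpart of the convergence criterion for semiorders in
\cite[Theorem 5.12]{J2}.

\begin{corollary}
For $P_n\in\cC_{1,1}$ with $|P_n|\to\infty$, the following are equivalent.
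\begin{enumerate}
\item $P_n$ converges.
\item $t(T,P_n)$ converges for every oriented tree $T$.
\item $\nu_\infty(\Pi_{P_n})$ converges to some distribution $\nu$.
\end{enumerate}
The limit is then represented by $W_\nu$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), which is equivalent to (iii) by
Lemma~\ref{Ldeg}(i). Under (iii), every subsequential limit is represented by
$W_\nu$, and (i) follows by compactness.
\end{proof}

\begin{remark}\label{Rimage}
A distribution $\nu$ on $\Xi_\infty$ occurs in Theorem~\ref{Tmain}(i) exactly
when it satisfies three conditions.
\begin{enumerate}
\item $\xi_\bullet=1$ and $\xi_{T\vee T'}=\xi_T\xi_{T'}$ a.e.
\item There is a $K$ with values in $\{0,1,\frac12,\dots\}$ such that
$\int K(\xi,\eta)\eta_T\dd\nu(\eta)$ and $\int K(\eta,\xi)\eta_T\dd\nu(\eta)$
are a.e.\ the coordinates of $\xi$ at the trees formed by attaching a new root
to the root of $T$ by an outgoing and an incoming edge, respectively.
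\item Finite samples from the kernel \eqref{Wr} built from $K$ lie a.s.\ in
$\cC_{1,1}$.
\end{enumerate}
Necessity follows from the results above. Conversely, (iii) shows that this
kernel represents an element of $\cC_{1,1}^\infty$, and (i) and (ii) give
$f_T(\xi,u)=\xi_T$ a.e., by induction on $T$. This description is less
explicit than those in \cite{J2} for the two smaller classes.
\end{remark}

\section{Interval orders}

For interval orders no iteration is needed. Identify $\nu_1$ with the
distribution of $(W_-,W_+)$ on $[0,1]^2$. Let $d_{\mathrm W}(\Pi,\Pi')$ be the
Wasserstein distance between $\nu_1(\Pi)$ and $\nu_1(\Pi')$, that is, the
least expected $\ell^1$ distance in a coupling of them.

\begin{theorem}\label{Tint}
For all interval order limits $\Pi$ and $\Pi'$,
\[
\tfrac12\,d_{\mathrm W}(\Pi,\Pi')\le\delta_1(\Pi,\Pi')
\le\tfrac32\,d_{\mathrm W}(\Pi,\Pi').
\]
Both constants are best possible.
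\end{theorem}

The upper bound is a two-coloured relative of the Diaconis--Graham inequality
\cite{DG}. Finite inequalities of this kind, up to constant factors, were
given by Kumar and Vassilvitskii \cite{KV}.

\begin{proof}
The lower bound holds because $\|W_\pm-W'_\pm\|_1\le\|W-W'\|_1$ in any
coupling. It is an equality when $W'=0$.

By \cite[Theorem 4.1]{J2}, we may take $W(x,y)=\ind{R(x)<L(y)}$ and
$W'(x,y)=\ind{R'(x)<L'(y)}$. An optimal coupling of the two distributions
$\nu_1$ lifts to a coupling of the underlying spaces. So we may assume that
both kernels live on $(\cS,\mu)$ and that
$d_{\mathrm W}=\Delta_-+\Delta_+$, where $\Delta_\pm:=\|W_\pm-W'_\pm\|_1$.
Let $v$ be the rank of $L$ and $u$ the rank of $R'$. Then, a.e.,
\[
W(x,y)=\ind{v(y)>1-W_+(x)},\qquad W'(x,y)=\ind{u(x)<W'_-(y)}.
\]
Define
\[
U(x,y):=\ind{v(y)>1-W'_+(x)},\qquad V(x,y):=\ind{u(x)<W_-(y)}.
\]
Clearly $\|W-U\|_1=\Delta_+$ and $\|V-W'\|_1=\Delta_-$.

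Put $g(t):=\mu\{W_->t\}$ and $g'(t):=\mu\{W'_->t\}$. Then $W'_+=g'(u)$, so
$g'$ is the decreasing rearrangement of $W'_+$. In the same way $g$ is that
of $W_+$. Since $W_-$ increases with $L$, both $U(x,\cdot)$ and $V(x,\cdot)$
are indicators of upper sets in $v$, with measures $g'(u(x))$ and $g(u(x))$.
As rearrangement is a contraction in $L^1$,
\[
\|U-V\|_1=\|g-g'\|_1\le\Delta_+ .
\]
Thus $\|W-W'\|_1\le2\Delta_++\Delta_-$. Reversing both orders gives the bound
$\Delta_++2\Delta_-$, and we take the average.

To show that $3/2$ is optimal, fix $n$ and take a chain
$c_0<\dots<c_{n+2}<c'_{n+2}<\dots<c'_0$. Add points $x_0,\dots,x_n$ below all
$c'_k$, and points $y_0,\dots,y_n$ above all $c_k$. Let $c_k<x_i$ and
$y_i<c'_k$ exactly when $k\le i$. Finally, let $x_i<y_k$ when $x_i$ precedes
$y_k$ in the word
\[
y_0\,x_1y_1\cdots x_ny_n\,x_0\quad\text{for }P,\qquad
x_0\,y_1x_1\cdots y_nx_n\,y_0\quad\text{for }P'.
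\]
The successor sets are nested, so $P$ and $P'$ are interval orders. Give each
$x_i$ and $y_i$ mass $s$, and spread the remaining mass evenly over the
chain. Only $x_0$ and $y_0$ have different degrees in the two orders, and
$d_{\mathrm W}\le(2n+2)s^2$. The orders differ on $3n+1$ pairs $(x_i,y_k)$, so
$\delta_1\le(3n+1)s^2$.

Let $s\to0$ and consider optimal couplings for $\delta_1$. Any limit of them
is a self-coupling of the chain with cost $0$. Such a coupling preserves
degrees, so it is diagonal. Any two points are distinguished by their
relations to the chain, so for small $s$ the cost is at least a constant
times the off-diagonal mass. That mass is therefore $O(s^2)$. It follows that
$\delta_1\sim(3n+1)s^2$, and we let $n\to\infty$.
\end{proof}

\section{Larger intersections}

If $a\le1$ and $a+b\le2$, then $\cC_{a,b}\subseteq\cC_{1,1}$. In all other
cases tree densities fail to determine the limit, and much more is true.

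\begin{theorem}\label{Tneg}
Suppose that $a\ge2$ or $a+b\ge3$. For every $k\ge1$ there are distinct
$\Pi,\Pi'\in\cC_{a,b}^\infty$ such that $t(F,\Pi)=t(F,\Pi')$ for every
digraph $F$ whose underlying graph has treewidth at most $k$.
\end{theorem}

Let $G$ be a graph and $N\ge3$ an odd integer. Take two copies $v^-,v^+$ of
each vertex $v$. Join $v^-$ to $w^+$ by a path with $N$ edges for each ordered
pair $(v,w)$ of adjacent vertices, and join $v^-$ to $v^+$ by two such paths.
This gives a bipartite graph with edge set $E$ and vertex classes $A^-$ and
$A^+$, where $v^\pm\in A^\pm$. Let $P_N(G)$ be the poset on
$A^-\cup E\cup A^+$ in which each edge lies above its end in $A^-$ and below
its end in $A^+$, and all of $A^-$ lies below all of $A^+$. A three-level
encoding by two interval orders was used by Takaoka \cite{T} for the
isomorphism problem.

\begin{lemma}\label{Lenc}
$P_N(G)\in\cC_{2,0}\cap\cC_{0,3}$ for all sufficiently large odd $N$.
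\end{lemma}

\begin{proof}
Number the points of $A^-$ and of $A^+$. Enlarge the order by making each edge
comparable also to all vertices that come before its end in the same class.
The successor sets become nested, so this is an interval order. Reversing both
numberings gives another, and the intersection of the two is $P_N(G)$.

For the semiorders, it suffices to find $\phi:P_N(G)\to\mathbb R^3$ such that
$e\in E$ is incident to $x\in A^-$ exactly when $\phi(x)\le\phi(e)$, and to
$y\in A^+$ exactly when $\phi(e)\le\phi(y)$, coordinatewise. Indeed, rescale
$\phi$ into $[0,1]^3$ and let $q_i$ equal $\phi_i$, $\phi_i+2$, $\phi_i+4$ on
$A^-$, $E$, $A^+$, respectively. The three relations $q_i(x)+2\le q_i(y)$ are
then semiorders with intersection $P_N(G)$.

We place $E$ in the $(s,t)$-plane and use $\phi=(t+s,t-s,-t)$ there. The
\emph{up-triangle} $\{t_1\le t\le t_0-|s-s_0|\}$ is a set of the form
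$\{\phi\le c\}$, and the \emph{down-triangle} $\{t_0+|s-s_0|\le t\le t_1\}$
is of the form $\{\phi\ge c\}$. So the edges at each vertex of $A^+$ must be
cut out by an up-triangle, and those at each vertex of $A^-$ by a
down-triangle.

Draw each path as a straight \emph{wire} from the line $t=0$ to a higher line
$t=H$, with $|\mathrm ds/\mathrm dt|<1$. Choose distinct endpoints, so that
the wires from each $v^-$ start consecutively, the wires to each $v^+$ end
consecutively, and no three wires meet. The $N$ edges of a path will be placed
in order along its wire, the first and last at the endpoints. Triangles with
bases on the two horizontal lines, pointing away from the wires, then serve
for the vertices $v^\pm$.

The other vertices correspond to \emph{links} between consecutive points on a
wire. These need alternately up- and down-triangles, beginning with up. For an
up-link we use the triangle with apex at the upper point and base through the
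lower point, and for a down-link the reverse. Such a triangle contains both
points and no other point placed on the same wire.

At a crossing at height $t_0$, give one wire an up-link between the heights
$t_0\pm\rho$, and the other a down-link between the heights
$t_0\pm\rho-\rho'$, where $0<\rho'\ll\rho\ll1$. Consider either triangle, and
a point of the other wire outside the interior of that wire's link. If this
point lies in the range of heights of the triangle, then its height is within
$\rho'$ of the apex, while its horizontal distance from the apex is of order
$\rho$. So it is outside the triangle. All remaining wires are avoided when
$\rho$ is small.

Deleting the interiors of these links leaves finitely many disjoint compact
segments. Subdivide them so finely that the triangle of a link in one segment
meets no other segment. Going upwards along each wire, choose the parity of
each subdivision so that the next crossing link has its required type.
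Finally, add points to the last segment to make the total $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tneg}]
By Cai, F\"urer and Immerman \cite{CFI} and Dvo\v r\'ak \cite{Dv}, there are
non-isomorphic graphs $G,G'$ with $\hom(J,G)=\hom(J,G')$ for every graph $J$
of treewidth at most $2k+1$. Put $P:=P_N(G)$ and $P':=P_N(G')$ with $N$ large
and odd. Semiorders are interval orders, and a linear extension can always be
added as a further factor. So $P,P'\in\cC_{a,b}$ by Lemma~\ref{Lenc}.

A point of $P_N(G)$ is specified by a label from a finite set independent of
$G$, together with a vertex or an ordered adjacent pair of $G$. Given the
labels of $x$ and $y$, the relation $x<y$ is always true, always false, or a
conjunction of equalities between the specifying vertices. Summing over all
labellings of $F$ therefore gives
\[
\hom(F,P_N(G))=\sum_i\hom(J_i,G),
\]
where the graphs $J_i$ do not depend on $G$. Those with loops contribute $0$.
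The others are minors of the strong product $F\boxtimes K_2$, and so have
treewidth at most $2k+1$. Thus $|P|=|P'|$ and $t(F,P)=t(F,P')$ for all $F$ in
the theorem.

The poset $P_N(G)$ determines the bipartite graph. This in turn determines
$G$, because the doubled paths identify $v^-$ with $v^+$, and isolated
vertices of $G$ become cycle components. So $P\not\cong P'$. Homomorphism
counts determine a finite digraph \cite{L}, and hence $\Pi_P\ne\Pi_{P'}$.
\end{proof}

\section{Relations to interval graph limits}\label{Sgraph}

Janson \cite[Section 6]{J2} suggested that interval graph limits should have
a unique representation by some class of kernels. The kernels $W_\nu$ form
such a class.

\begin{theorem}
Every interval graph limit $\Gamma$ is represented by $W_\nu$, where
$\nu=\nu_\infty(\Gamma)$. If two interval graph limits have the same densities
of all trees of radius at most $r$, then their edit distance is at most
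$3300/r$. In particular, two interval graph limits that are fractionally
isomorphic in the sense of \cite{GR} are equal.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{DHJ}, $\Gamma$ is represented by
$W(x,y)=\ind{x\cap y\ne\emptyset}$ for some distribution of intervals
$x=[L(x),R(x)]$. The proofs of Theorem~\ref{Tmain}(i) and (ii) apply to any
aligned kernel, so it suffices to check (A1) and (A2) with $p=L$.

In (A1), we cannot have both $x$ left of $y'$ and $x'$ left of $y$, since then
$R(x)<L(y')\le R(x')<L(y)\le R(x)$. The same holds with right in place of
left. So, after exchanging the two pairs if necessary, $x$ is left of $y'$ and
$y$ is left of $x'$. Then $L(x)\le R(y)<L(x')$ and $L(y)\le R(x)<L(y')$.

In (A2) we have $R(x)\ge L(y_3)\ge L(y_2)$, so $y_2$ lies to the left of $x$.
Thus $R(y_2)<L(x)\le R(y_1)$, and $y_2\subseteq y_1$.
\end{proof}

We have not tried to optimize the constants in Theorem~\ref{Tmain}, and we
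leave the following question open.

\begin{problem}
Can condition (iii) in Remark~\ref{Rimage} be replaced by an explicit
condition on $K$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BCL} C. Borgs, J. Chayes and L. Lov\'asz, Moments of two-variable
functions and the uniqueness of graph limits. \emph{Geom. Funct. Anal.}
\textbf{19} (2010), 1597--1619.
\bibitem{BG} G. Brightwell and N. Georgiou, Continuum limits for classical
sequential growth models. \emph{Random Struct. Alg.} \textbf{36} (2010),
218--250.
\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on
the number of variables for graph identification. \emph{Combinatorica}
\textbf{12} (1992), 389--410.
\bibitem{DGR} H. Dell, M. Grohe and G. Rattan, Lov\'asz meets Weisfeiler and
Leman. \emph{Proc. ICALP 2018}, Article 40.
\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of
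disarray. \emph{J. Roy. Statist. Soc. B} \textbf{39} (1977), 262--268.
\bibitem{DHJ} P. Diaconis, S. Holmes and S. Janson, Interval graph limits.
arXiv:1102.2841.
\bibitem{Dv} Z. Dvo\v r\'ak, On recognizing graphs by numbers of
homomorphisms. \emph{J. Graph Theory} \textbf{64} (2010), 330--342.
\bibitem{EPT} S. Evdokimov, I. Ponomarenko and G. Tinhofer, Forestal algebras
and algebraic forests. \emph{Discrete Math.} \textbf{225} (2000), 149--172.
\bibitem{F} P. C. Fishburn, \emph{Interval Orders and Interval Graphs}. Wiley,
1985.
\bibitem{GR} J. Greb\'ik and I. Rocha, Fractional isomorphism of graphons.
arXiv:1909.04122.
\bibitem{GGP} J. Guo, A. L. Gavrilyuk and I. Ponomarenko, On the
Weisfeiler--Leman dimension of permutation graphs. \emph{SIAM J. Discrete
Math.} \textbf{38} (2024).
\bibitem{HMPP} J. Hladk\'y, A. M\'ath\'e, V. Patel and O. Pikhurko, Poset
limits can be totally ordered. arXiv:1211.2473.
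\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and
R. M. Sampaio, Limits of permutation sequences. \emph{J. Combin. Theory B}
\textbf{103} (2013), 93--113.
\bibitem{J3} S. Janson, Connectedness in graph limits. arXiv:0802.3795.
\bibitem{J1} S. Janson, Poset limits and exchangeable random posets.
\emph{Combinatorica} \textbf{31} (2011), 529--563.
\bibitem{J2} S. Janson, Limits of interval orders and semiorders.
arXiv:1104.1264.
\bibitem{KV} R. Kumar and S. Vassilvitskii, Generalized distances between
rankings. \emph{Proc. WWW 2010}, 571--580.
\bibitem{L} L. Lov\'asz, Operations with structures. \emph{Acta Math. Acad.
Sci. Hungar.} \textbf{18} (1967), 321--328.
\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences.
\emph{J. Combin. Theory B} \textbf{96} (2006), 933--957.
\bibitem{T} A. Takaoka, Graph isomorphism completeness for trapezoid graphs.
\emph{IEICE Trans. Fundamentals} \textbf{E98-A} (2015), 1838--1840.
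\end{thebibliography}
\end{document}
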